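\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,urlcolor=black,linkcolor=black,citecolor=black]{hyperref}

\newcommand{\FF}{{\mathbb F}_2}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\Sq}{{\rm Sq}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\cmap}{{\mathfrak c}}
\newcommand{\into}{\rightarrowtail}
\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\conj}{\rightsquigarrow}
\DeclareMathOperator{\cont}{\daleth}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[On Nassau's model]{On Nassau's model of the secondary Steenrod algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Nassau's theorem that his small model is weakly
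equivalent to Baues's secondary Steenrod algebra at the prime $2$.

The comparison map comes from the vanishing of a single Ext group. We need no
intermediate model, no coproduct on the model, no symmetry operator and no
uniqueness theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Write $A$ for the mod $2$ Steenrod algebra. Baues \cite{baues} has organized
the secondary cohomology operations into an exact sequence $B_\bullet$
\[
A\overset{\iota}{\into}B_1\xrightarrow{\ \partial\ }B_0\overset{\pi}{\onto}A,
\]
the \emph{secondary Steenrod algebra}, which determines the differential $d_2$
of the Adams spectral sequence \cite{bj}. Nassau \cite{nassau} found a much
smaller model $D_\bullet$ for it, and Chua's machine computations \cite{chua}
rest on that model. In this note we simplify the proof that the model is
correct.

Nassau's definition runs as follows. Let
\[
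\OO=\ZZ/4[\xi_n,t_{k,l}\mid n\ge1,\ 0\le k<l]/J^2,\qquad J=(2,t_{k,l}),
\]
be the ring of coefficients of the series
\begin{equation}\label{series}
f(x)=\sum_{k\ge0}\xi_kx^{2^k}+\sum_{0\le k<l}t_{k,l}x^{2^k+2^l},\qquad\xi_0=1,
\end{equation}
where the coefficient of $x^n$ has degree $n-1$. (In \cite{nassau}, $t_{k,l}$
is called $2\xi_{k,l}$.) The algebra $D_0$ is the graded dual
$\Hom(\OO,\ZZ/4)$, with product dual to composition. Since $\OO/J$ is the dual
Steenrod algebra $A_*$, there is a projection $\pi:D_0\onto A$.

As usual, $\Sq(R)$ is dual to the monomial $\xi^R$. We write $Q_k$ for the
dual of $\xi_{k+1}$ and $Q_{k,l}$ for the dual of $\xi_{k+1}\xi_{l+1}$. For
$-1\le k<l$ let $Y_{k,l}\in D_0$ take the value $2$ on $t_{k+1,l+1}$ and vanish
on all other monomials. Put $Y_{l,k}=Y_{k,l}$ and $Y_{k,k}=2Q_{k+1}$. The
contraction of $a\in A$ by $p\in A_*$ is given by
$\langle\cont(p,a),q\rangle=\langle a,pq\rangle$, and we abbreviate
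\[
\kappa(a)=\cont(\xi_1,a),\qquad
g_{km}=\xi_{m-k}^{2^{k+1}}\quad(\text{zero for }m<k).
\]
Take the free right $A$-module on symbols $\iota$, $\mu_0$ and $U_{k,l}$
($k\ge-1$, $l\ge0$), with the left action
\begin{equation}\label{leftaction}
a\iota=\iota a,\quad a\mu_0=\mu_0a+\iota\kappa(a),\quad
aU_{k,l}=\sum_{m,n}U_{m,n}\cont(g_{km}g_{ln},a).
\end{equation}
Then $D_1$ is its quotient by the right submodule generated by
\begin{equation}\label{relations}
\begin{aligned}
Z_{k,l}&=U_{k,l}+U_{l,k}+\iota Q_{k,l}&&(0\le k<l),\\
Z_{k,k}&=U_{k,k}+\mu_0Q_{k+1}+\iota Q_{k,k}&&(0\le k).
\end{aligned}
\end{equation}
The differential $\partial:D_1\to D_0$ is right-linear with $\partial\iota=0$,
$\partial\mu_0=2$ and $\partial U_{k,l}=Y_{k,l}$. In both $B_\bullet$ and
$D_\bullet$ the map $\iota$ raises degrees by one, while $\partial$ preserves
them.

\begin{thm}[Nassau]\label{main}
The sequence $D_\bullet$ is a crossed algebra, and it receives a map of crossed
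algebras $B_\bullet\to D_\bullet$ which induces the identity on $\pi_0$ and
$\pi_1$. In particular, this map is a weak equivalence.
\end{thm}

Here a crossed algebra \cite[5.1.6]{baues} consists of an algebra $X_0$, a
bimodule $X_1$ and a bimodule map $\partial:X_1\to X_0$ such that
$(\partial x)y=x(\partial y)$. One sets $\pi_0=\coker\partial$ and
$\pi_1=\ker\partial$.

The proof in \cite{nassau} is the only one we know of. It enlarges $D_\bullet$
to a second model $E_\bullet$ with a twisted product and constructs a secondary
Hopf algebra structure on $E_\bullet$. It then computes the left action and
symmetry operators of that structure, matches them with those of $B_\bullet$,
and concludes with Baues's Uniqueness Theorem \cite[15.3.13]{baues}.

We omit all of these steps. Instead we let $A$ act on everything by
conjugation, and look at the two small submodules
\[
V=\FF\{Q_k\mid k\ge0\}\quad\subset\quad
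C=V\oplus\FF\{Q_{k,l}\mid0\le k\le l\}
\]
of $A$. Only elements of $C$ occur in the relations \eqref{relations}. We show
that $B_1$ has a similar property: after reduction to an $A$-bimodule, it is
generated by $\iota$, $\mu_0$ and the elements that are primitive up to terms
from $V\otimes V$. The elements of $A$ which are primitive up to such terms are
exactly those of $C$. The obstruction to a comparison map therefore lies in
$\Ext^3_A(\FF,\Sigma C)$, and $C$ is so sparse that this group is easily shown
to be zero.

The idea that the diagonal makes $B_\bullet$ rigid is due to Baues. From his
book we take the basic structure of $B_\bullet$, including the diagonal and the
formula for its failure to be left-linear. These facts, stated in section
\ref{input}, are also used in \cite{nassau}. Beyond standard algebra, our only
other input is the classical computation of $\Ext_A^s(\FF,\FF)$ for $s\le3$.

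Section \ref{dsect} verifies that $D_\bullet$ is well defined. Its formulas are
Nassau's, but we prove them afresh, so that no result of \cite{nassau} is
assumed. Section \ref{csect} computes the obstruction group, and section
\ref{bsect} constructs the map.

\section{The construction of \texorpdfstring{$D_\bullet$}{D}}\label{dsect}

\subsection{The algebra \texorpdfstring{$D_0$}{D0}}

Consider a commutative ring with an ideal $J\ni2$ of square zero. The series of
the shape \eqref{series} with $t_{k,l}\in J$ are closed under composition.
Indeed,
\[
f^2=\sum_k\xi_k^2x^{2^{k+1}}+2\sum_{k<l}\xi_k\xi_lx^{2^k+2^l},
\]
so by induction each $f^{2^k}$ contains only terms of the permitted kinds. The
same holds for $tf^{2^k}f^{2^l}$ with $t\in J$, since $f$ is additive modulo
$J$.

Any $p\in\OO$ can be evaluated on such a series, and the product of $D_0$ is
\[
\langle ab,p\rangle=\langle a\otimes b,\,p(f_2\circ f_1)\rangle,
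\]
where $f_1,f_2$ are the two universal series over
$(\OO\otimes\OO)/(J\otimes J)$. This makes sense because $2J=0$, so that $a$
and $b$ take even values on $J$. For the same reason, reduction modulo $2$
defines $\pi:D_0\to A$. It is multiplicative by Milnor's description of $A_*$
\cite{milnor}. Its kernel $R_D$ consists of the functionals with even values.
Hence $R_D^2=0$, and $R_D$ is an $A$-bimodule.

\begin{lemma}\label{ylemma}
For $k<l$ the element $Y_{k,l}\Sq(R)$ takes the value $2$ on
$t_{k+1,l+1}\xi^R$ and vanishes on all other monomials. Thus $R_D$ is the free
right $A$-module on $2$ and the $Y_{k,l}$ with $k<l$. For all $k,l\ge-1$ one has
\[
aY_{k,l}=\sum_{m,n}Y_{m,n}\cont(g_{km}g_{ln},a).
\]
\end{lemma}

\begin{proof}
Let $q_{k,l}(x)=2x^{2^{k+1}+2^{l+1}}$. Then
$\langle Y_{k,l},p\rangle=p(x+q_{k,l})-p(x)$ for all $k,l$. Since
$f(x+q_{k,l})=f+q_{k,l}$, we get
\begin{align*}
\langle Y_{k,l}a,p\rangle&=\langle a,\ p(f+q_{k,l})-p(f)\rangle,\\
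\langle aY_{k,l},p\rangle&=\langle a,\ p(f+q_{k,l}\circ f)-p(f)\rangle.
\end{align*}
For $k<l$ the first difference is $2\,\partial p/\partial t_{k+1,l+1}$, which
proves the first claim. The commutation rule follows because
$q_{k,l}\circ f=\sum g_{km}g_{ln}q_{m,n}$, and because $p(f+q)-p(f)$ is linear
in $q$ when $q$ has coefficients in $J$.
\end{proof}

\subsection{Conjugation}

Write $\Delta a=\sum a'\otimes a''$ and let $\chi$ be the antipode of $A$. Every
$A$-bimodule is a left module under \emph{conjugation},
$a\cdot x=\sum a'x\chi(a'')$. The original left action can be recovered as
\begin{equation}\label{recover}
ax=\sum(a'\cdot x)a''.
\end{equation}
Conversely, for a left module $X$ this formula makes $X\otimes A$ a bimodule.
We write $x\conj\sum p_ix_i$, with $p_i\in A_*$, to say that
$a\cdot x=\sum\langle a,p_i\rangle x_i$ for all $a$.

\begin{lemma}\label{clemma}
The subspaces $V$ and $C$ of $A$ are closed under conjugation, with
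\begin{align*}
Q_k&\conj\sum_m g_{km}Q_m,\\
Q_{k,l}&\conj\sum_{m<n}(g_{km}g_{ln}+g_{kn}g_{lm})Q_{m,n}\qquad(k<l),\\
Q_{k,k}&\conj\sum_{m\le n}g_{km}g_{kn}Q_{m,n}+\xi_1\sum_m g_{km}^2Q_{m+1}.
\end{align*}
\end{lemma}

\begin{proof}
Let $g=\sum\xi_ix^{2^i}$ and $f=x+\sum_{k\ge0}v_kx^{2^{k+1}}$ be the two
universal series over $A_*\otimes A_*$. Then
$\langle a\cdot c,p\rangle=\langle a\otimes c,\,p(g^{-1}\circ f\circ g)\rangle$.
We have $f\circ g=g+w$, where $w=\sum w_mx^{2^{m+1}}$ and
$w_m=\sum_kg_{km}v_k$. An element $c\in C$ vanishes on products of three or
more $v_k$, and modulo these
\[
g^{-1}\circ f\circ g=x+g^{-1}(w)\equiv x+w+\xi_1w^2.
\]
On this series $\xi_{m+1}$ takes the value $w_m+\xi_1w_{m-1}^2$ (with
$w_{-1}=0$), the product $\xi_{m+1}\xi_{n+1}$ takes the value $w_mw_n$, and
longer monomials vanish. Now read off the coefficients of $v_k$, $v_kv_l$ and
$v_k^2$.
\end{proof}

For a subspace $X$ of $A^{\otimes n}$ we put
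$\widetilde X=\iota X\oplus\mu_0X$. In $\widetilde A$, the rule
\eqref{leftaction} gives
\begin{equation}\label{muconj}
a\cdot(\mu_0c)=\mu_0(a\cdot c)+\iota(\kappa(a)\cdot c),
\end{equation}
so $\widetilde C$ is closed under conjugation as well.

\begin{lemma}\label{dlemma}
$D_\bullet$ is a crossed algebra with $\pi_0=A$ and $\pi_1=\iota A$. The
subspace $P_D=\widetilde C\oplus\FF\{U_{k,l}\mid k<l\}$ of $D_1$ is closed under
conjugation, and there is an exact sequence
\[
\iota C\into P_D\overset{\partial}{\onto}2C\oplus\FF\{Y_{k,l}\mid k<l\}.
\]
\end{lemma}

\begin{proof}
Make the span $X$ of the symbols $\iota,\mu_0,U_{k,l}$ a left $A$-module as
follows. On $\FF\{\mu_0,\iota\}$ put $\Sq^1\cdot\mu_0=\iota$. Let $U_{k,l}$
transform like the class $x^{2^{k+1}}y^{2^{l+1}}$ in
$H^*({\mathbb R}P^\infty\times{\mathbb R}P^\infty)$, that is,
$U_{k,l}\conj\sum g_{km}g_{ln}U_{m,n}$. Then \eqref{leftaction} describes the
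bimodule $X\otimes A$.

By \eqref{muconj} we have
$\mu_0Q_{k+1}\conj\sum_m g_{km}^2(\mu_0+\xi_1\iota)Q_{m+1}$. In $Z_{k,k}$ the
terms with $\xi_1\iota$ cancel the last sum of Lemma \ref{clemma}, and we find
\[
Z_{k,l}\conj\sum_{m<n}(g_{km}g_{ln}+g_{kn}g_{lm})Z_{m,n},\qquad
Z_{k,k}\conj\sum_{m\le n}g_{km}g_{kn}Z_{m,n}.
\]
By \eqref{recover}, the right submodule generated by these elements is a
sub-bimodule. So $D_1$ is an $A$-bimodule.

The relations just eliminate the $U_{k,l}$ with $k\ge l$, and express them as
elements of $P_D$. Hence $P_D$ is closed under conjugation and
$D_1=\widetilde A\oplus\bigoplus_{k<l}U_{k,l}A$. The map $\partial$ kills the
relations. By Lemma \ref{ylemma} it is a bimodule map with image $R_D$ and
kernel $\iota A$. Finally, $(\partial x)y=0=x(\partial y)$, since $D_0$ acts on
$D_1$ through $A$.
\end{proof}

\section{The cohomology of \texorpdfstring{$C$}{C}}\label{csect}

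Let $H^{s,t}=\Ext_A^{s,t}(\FF,\FF)$. By Adams \cite{adams} and Wang
\cite{wang}, the groups with $s\le3$ are spanned by the monomials in the
$h_i\in H^{1,2^i}$ and by the classes $c_i\in H^{3,11\cdot2^i}$. One has
$h_ih_{i+1}=0$, $h_0h_2^2=0$ and $h_0^4\ne0$.

We also use the familiar Massey product
\begin{equation}\label{massey}
\langle h_0h_2,h_2,h_1\rangle=\{c_0\}.
\end{equation}
It can be checked in the lambda algebra, where $h_0h_2$ is represented by
$\lambda_0\lambda_3=\lambda_2\lambda_1$. Since $\lambda_1\lambda_3=0$ and
$d\lambda_5=\lambda_3\lambda_1$, the bracket contains the class of
$\lambda_2\lambda_1\lambda_5=\lambda_2\lambda_3^2$, which is $c_0$. The
indeterminacy is spanned by $h_0h_3h_1=0$.

Let $\Sigma C\cong\iota C$ be the conjugation module $C$ with degrees raised by
one. Ext groups with a single index refer to degree-preserving maps.

\begin{lemma}\label{vanishing}
$\Ext^3_A(\FF,\Sigma C)=0$.
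\end{lemma}

\begin{proof}
The basis elements of $C$ have the distinct degrees $2^a-1$ and $2^a+2^b-2$,
where $1\le a\le b$. We order them by degree. On a minimal resolution of $\FF$,
an $s$-cochain is a possibly infinite sum of terms $z[c]$, with $c$ a basis
element and $z\in H^{s,|c|+1}$.

We first list the $3$-cochains. Note that $H^{3,t}=0$ if the binary expansion of
$t$ has more than three ones. For $t=2^a$ the only candidate is
$h_{a-2}^2h_{a-1}=0$. The number $t=2^a+2^b-1$ has $a+1$ ones, so we need
$a\le2$. For $a=2$ the candidates are $h_0h_1h_b=0$ and, if $b=3$, the class
$c_0$. For $a=1$ the only candidate is $h_0h_{b-1}^2$, which is zero for
$b=2,3$. Thus every $3$-cochain is a sum of some of the terms
\[
\alpha=h_0^3[Q_{0,0}],\qquad\beta_2=c_0[Q_{1,2}],\qquad
\beta_j=h_0h_j^2[Q_{0,j}]\quad(j\ge3).
\]

The coboundary of $z[c]$ involves only basis elements later than $c$, and its
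first terms have the usual description. Suppose that $u_1,u_2,u_3$ are
consecutive basis elements of a subquotient of $C$, with
$\Sq^{2^i}\cdot u_1=u_2$. Then the coefficient of $[u_2]$ in $d(z[u_1])$ is
$zh_i$. If $zh_i=0$ and $\Sq^{2^j}\cdot u_2=u_3$, then the coefficient of
$[u_3]$ lies in $\langle z,h_i,h_j\rangle$. We apply this to the action given
by Lemma \ref{clemma}.

Since $\Sq^1\cdot Q_{0,0}=Q_1$, the coboundary $d\alpha$ contains
$h_0^4[Q_1]\ne0$. For degree reasons no $d\beta_j$ contains this term. Hence
$\alpha$ does not occur in a cocycle.

Next let $\psi_j=h_0h_j[Q_{0,j-1}]$ for $j\ge2$. We claim that
\begin{equation}\label{triangular}
d\psi_j=\beta_j+(\text{terms $\beta_i$ with $i>j$}).
\end{equation}
The submodule $W=\FF\{Q_{k,l}\mid k<l\}$ begins with $Q_{0,1}$, $Q_{0,2}$,
$Q_{1,2}$, and these are linked by $\Sq^4$ and $\Sq^2$. So the coefficient of
$[Q_{1,2}]$ is $c_0$ in $d\psi_2$, by \eqref{massey}, and it is $h_0h_3h_1=0$
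in $d\psi_3$. In the quotient of $W$ by the $Q_{k,l}$ with $k\ge1$, the
elements $Q_{0,j-1}$ and $Q_{0,j}$ are consecutive and linked by $\Sq^{2^j}$.
So $\beta_j$ occurs in $d\psi_j$ for $j\ge3$. All remaining $\beta_i$ with
$i<j$ are excluded by degree. This proves \eqref{triangular}.

By \eqref{triangular}, every sum of the $\beta_j$ is the coboundary of a
possibly infinite sum of the $\psi_j$.
\end{proof}

\section{The Hopf structure on \texorpdfstring{$B_\bullet$}{B}}\label{bsect}

\subsection{The secondary diagonal}\label{input}

We collect here everything that we quote from \cite{baues}, in notation close to
that of \cite{nassau}.

The algebra $B_0$ is the free associative $\ZZ/4$-algebra on the $\Sq^n$,
$n\ge1$. It has the multiplicative coproduct
$\Delta_0\Sq^n=\sum\Sq^i\otimes\Sq^{n-i}$, where $\Sq^0=1$ and no signs are
used in $B_0\otimes B_0$. Let $R_B=\ker\pi$. The map $\iota$ is a bimodule
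isomorphism from $\Sigma A$ to $\ker\partial$. There is an element
$\mu_0\in B_1$ of degree $0$ with
\[
\partial\mu_0=2,\qquad b\mu_0=\mu_0b+\iota\kappa(\pi b)\quad(b\in B_0);
\]
see \cite[4.5.8, Ch.~5 and 12.1]{baues}.

The \emph{folding product} $B_1^{(2)}=(B\mathbin{\hat\otimes}B)_1$ is the
quotient of $B_1\otimes B_0\oplus B_0\otimes B_1$ by the relations
\[
\partial x\otimes y=x\otimes\partial y,\quad
\iota(\pi b)\otimes c=b\otimes\iota(\pi c),\quad
\mu_0b\otimes c=b\otimes\mu_0c
\]
for $x,y\in B_1$ and $b,c\in B_0$. We write the last two elements as
$\iota(\pi b\otimes\pi c)$ and $\mu_0(b\otimes c)$. The differential induces
$\partial:B_1^{(2)}\to B_0\otimes B_0$. The algebra $B_0$ acts on both sides of
$B_1^{(2)}$ through $\Delta_0$, and $A$ acts on both sides of $A\otimes A$
through $\Delta$. The threefold product $B_1^{(3)}$ is formed in the same way
from triple tensors with one factor in $B_1$, the relations being imposed in
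any two places.

\begin{thm}[Baues {\cite[Ch.~12, 14.1, 14.4.3]{baues}}; see also
\cite{bjdual}]\label{diagonal}
There is a map $\Delta_1:B_1\to B_1^{(2)}$ with the following properties.
\begin{enumerate}
\item It is right $B_0$-linear, and $\partial\Delta_1=\Delta_0\partial$,
$\Delta_1\iota=\iota\Delta$, $\Delta_1\mu_0=\mu_0\otimes1$.
\item It is coassociative: the two maps $B_1^{(2)}\to B_1^{(3)}$ that apply the
diagonal to the first, resp.\ second, factor agree on the image of $\Delta_1$.
\item For $b\in B_0$ and $x\in B_1$ one has
\[
\Delta_1(bx)=b\Delta_1(x)+\iota\big(\kappa(\pi b)L(\partial x)\big).
\]
Here $L:R_B\to A\otimes A$ is a bimodule map with $L(2)=0$. On the Adem
relations it agrees with the linear map given, for $n,m\ge0$, by
\[
\ell(\Sq^n\Sq^m)=
\sum_{\substack{n_1+n_2=n,\ m_1+m_2=m\\ m_1,\,n_2\ \mathrm{odd}}}
\Sq^{n_1}\Sq^{m_1}\otimes\Sq^{n_2}\Sq^{m_2}.
\]
\end{enumerate}
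\end{thm}

\subsection{Reduction to \texorpdfstring{$A$}{A}-bimodules}

As in \cite{nassau}, let $\cmap:B_0\to D_0$ be the algebra map with
$\Sq^n\mapsto\Sq(n)$. It commutes with $\pi$ and satisfies
\begin{equation}\label{comult}
\langle\cmap b,pq\rangle=
\langle(\cmap\otimes\cmap)\Delta_0b,\,p\otimes q\rangle\qquad(p,q\in\OO).
\end{equation}
To see this, put $\Sq_s=\sum\Sq^ns^n$. The coefficients of the grouplike
elements $\Sq_{s_1}\cdots\Sq_{s_r}$ span $B_0$. The map $\cmap$ sends such an
element to evaluation at the composite of the series $x+s_ix^2$, which is a
ring homomorphism on $\OO$.

Our task is to lift $\cmap\partial$ to $D_1$. The identity
$(\partial x)y=x(\partial y)$ gives $R_BB_1=B_1R_B$, so
\[
N=B_1/B_1R_B
\]
is an $A$-bimodule. Since $R_D^2=0$, the map $\cmap\partial$ induces a bimodule
map $\phi:N\to R_D$. Let $F=B_0/2B_0$, let $R_F=R_B/2B_0$ be the ideal generated
by the Adem relations, and put $M=R_F/R_F^2$.

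\begin{lemma}\label{nlemma}
The differential induces an exact sequence of $A$-bimodules
$\widetilde A\into N\onto M$.
\end{lemma}

\begin{proof}
Only injectivity needs an argument. As $\phi(\iota a+\mu_0b)=2b$, it suffices to
show that $\iota A$ injects into $N$.

We have $2\mu_0=0$, because $\ker\partial$ is zero in degree $0$. If $\mu_0b$ is
a cycle, then $b\in2B_0$ and hence $\mu_0b=0$. Also $2x=\mu_0\partial x$ for
$x\in B_1$. So $\iota A\into B_1/\mu_0B_0\onto R_F$ is an exact sequence of
right $F$-modules. It splits, since a right ideal in a free algebra over a
field is a free module. The resulting right-linear retraction $B_1\to\iota A$
kills $B_1R_B$.
\end{proof}

The map $(1\otimes\pi)\Delta_0$ induces a coaction $M\to M\otimes A$, which we
write as $r\mapsto\sum r'\otimes r''$. It is a bimodule map for the diagonal
actions on $M\otimes A$. Let
\[
K=\Big\{r\in M\ \Big|\ \sum r'\otimes r''=r\otimes1\Big\}.
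\]
Note that $L$ kills $2B_0$ and $R_B^2$, so it is defined on $M$.

\begin{lemma}\label{klemma}
The subspace $K$ is closed under conjugation, and
\begin{enumerate}
\item multiplication $K\otimes A\to M$ is bijective;
\item $\Ext^1_A(K,\Sigma C)=0$;
\item $L(K)\subset V\otimes V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Claim (1) is the fundamental theorem on Hopf modules
\cite[Theorem 4.1.1]{sweedler}. The associated projection
$\varpi:M=K\oplus MA^+\to K$ is $\varpi(r)=\sum r'\chi(r'')$, where ${}^+$
denotes the part of positive degree. This formula gives
$\varpi(ar)=a\cdot\varpi(r)$. Hence $K$ is closed under conjugation and is
isomorphic to the left module $M/MA^+=R_F/R_FF^+$.

In the exact sequence
\[
R_F/R_FF^+\into F^+/R_FF^+\longrightarrow A\onto\FF
\]
the second term is the free $A$-module on the $\Sq^n$, $n\ge1$. Therefore
$\Ext^1_A(K,\Sigma C)=\Ext^3_A(\FF,\Sigma C)$, and (2) is Lemma
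\ref{vanishing}.

The elements $\varpi(r)$, with $r$ an Adem relation, generate $K$ under
conjugation. Conjugation commutes with $L$. It acts diagonally on $A\otimes A$,
as $A$ is cocommutative, and so it preserves $V\otimes V$. It is thus enough to
check (3) on these $\varpi(r)$. The $\Sq^n\Sq^m$ with $n,m\ge0$ span a
subcoalgebra of $F$, whose intersection with $R_F$ is the span of the Adem
relations. Hence $L(\varpi r)=\ell'(r)$, where
$\ell'(b)=\sum\ell(b')\,\Delta\chi(\pi b'')$ is defined on the whole
subcoalgebra. In $A$ the odd part of $\Sq_s$ is $sQ_0\Sq_s$, so
\begin{align*}
\ell(\Sq_s\Sq_t)&=st\,\Sq_sQ_0\Sq_t\otimes Q_0\Sq_s\Sq_t,\\
\ell'(\Sq_s\Sq_t)&=st\,\Sq_sQ_0\Sq_s^{-1}\otimes Q_0
=st\,(\Sq_s\cdot Q_0)\otimes Q_0.
\end{align*}
All coefficients of the last series lie in $V\otimes V$.
\end{proof}

\subsection{Almost primitive elements}

Replacing $B_1$ by $N$ and $B_0$ by $A$ in the folding products gives quotients
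$N^{(2)}$ and $N^{(3)}$. Explicitly, $N^{(n)}$ is the sum of the $n$ vector
spaces $A^{\otimes i}\otimes N\otimes A^{\otimes(n-1-i)}$, glued along their
common subspace $\widetilde{A^{\otimes n}}$. In particular, that subspace
embeds in $N^{(n)}$. Being right-linear, $\Delta_1$ descends to a map
$N\to N^{(2)}$. Put
\[
\delta x=\Delta_1x+x\otimes1+1\otimes x,\qquad
P=\big\{x\in N\ \big|\ \delta x\in\widetilde{V\otimes V}\big\}.
\]
This is the counterpart of $P_D\subset D_1$.

\begin{lemma}\label{plemma}
The space $P$ has the following properties.
\begin{enumerate}
\item The sequence of Lemma \ref{nlemma} restricts to an exact sequence
$\widetilde C\into P\onto K$.
\item $P$ is closed under conjugation.
\item $\phi(P)\subset\partial P_D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) On both summands of $\widetilde A$, the map $\delta$ is the cobar
differential $a\mapsto\Delta a+a\otimes1+1\otimes a$ of the coalgebra $A$. This
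lies in $V\otimes V$ exactly when $a$ vanishes on $1$ and on $(A_*^+)^3$, that
is, when $a\in C$. So $P\cap\widetilde A=\widetilde C$.

The quotient of $N^{(2)}$ by $\widetilde{A\otimes A}$ is
$M\otimes A\oplus A\otimes M$. Since $\partial\Delta_1=\Delta_0\partial$ and
$\Delta_0$ is cocommutative, the two components of $\Delta_1$ in this quotient
are the coaction of $M$ and its mirror image. Hence $x\in N$ maps into $K$ if
and only if $\delta x=\iota w_1+\mu_0w_2$ with $w_1,w_2\in A\otimes A$. In
particular, $P$ maps into $K$.

For any $x$ that maps into $K$, coassociativity says that
\[
w_i\otimes1+(\Delta\otimes1)w_i=1\otimes w_i+(1\otimes\Delta)w_i,
\]
so the $w_i$ are cocycles in the cobar complex of $A$. The cohomology of that
complex is $\Ext_{A_*}(\FF,\FF)$. It is the exterior algebra on $V$, because
$A_*$ is polynomial. Thus $w_i\in\delta a_i+V\otimes V$ for some $a_i\in A$.
Then $x+\iota a_1+\mu_0a_2$ lies in $P$ and has the same image as $x$. So
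$P\to K$ is onto.

(2) Conjugation acts diagonally on the tensors in $N^{(2)}$. By Lemma
\ref{clemma} and \eqref{muconj} it preserves $\widetilde{V\otimes V}$. Let
$x\in P$ have image $r\in K$. Theorem \ref{diagonal}(3) and the identity
$\Delta\kappa=(\kappa\otimes1)\Delta$ give
\[
\delta(a\cdot x)=a\cdot\delta x+\iota\big(\kappa(a)\cdot L(r)\big).
\]
This lies in $\widetilde{V\otimes V}$ by Lemma \ref{klemma}(3).

(3) Let $x\in P$ with $\delta x=\iota w_1+\mu_0w_2$, and let $p,q\in\OO$ have
positive degree. The functional
$z\mapsto\langle(\cmap\otimes\cmap)\partial z,\,p\otimes q\rangle$ on
$B_1^{(2)}$ factors through $N^{(2)}$, since elements of $R_D$ take even values.
It kills $x\otimes1$, $1\otimes x$ and $\iota w_1$. Applying it to $\Delta_1x$
and using \eqref{comult}, we obtain
\[
\langle\phi x,pq\rangle=2\langle w_2,p\otimes q\rangle.
\]
As $w_2\in V\otimes V$, this is zero if $p$ is some $t_{k,l}$ or a product of
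two $\xi_n$. By (1), $P$ is zero in degree $0$. So among the monomials, $\phi x$
can be nonzero only on the $\xi_m$, the $\xi_m\xi_n$ and the $t_{k,l}$. Hence
$\phi x$ lies in $2C\oplus\FF\{Y_{k,l}\mid k<l\}=\partial P_D$.
\end{proof}

\subsection{Proof of \texorpdfstring{$B_\bullet\sim D_\bullet$}{the equivalence}}

We first compare $P$ with $P_D$.

\begin{lemma}\label{lift}
There is a linear map $\theta:P\to P_D$ which commutes with conjugation, is the
identity on $\widetilde C$, and satisfies $\partial\theta=\phi$.
\end{lemma}

\begin{proof}
The conjugation module
$T=\{(x,y)\in P\times P_D\mid\phi x=\partial y\}$ contains a diagonal copy of
$\widetilde C$. By Lemmas \ref{dlemma} and \ref{plemma}, the projection
$T\to P$ is onto with kernel $0\times\iota C$. We get an extension of left
$A$-modules
\[
\Sigma C\into T/\widetilde C\onto K.
\]
It splits by Lemma \ref{klemma}(2). The preimage in $T$ of a complement to
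$\Sigma C$ projects isomorphically to $P$, and is the graph of the required map.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We know from Lemma \ref{dlemma} that $D_\bullet$ is a crossed algebra. Lift a
homogeneous basis of $K$ to elements $x_i\in P$. By Lemmas \ref{nlemma} and
\ref{klemma}(1), $N$ is the direct sum of $\widetilde A$ and the free right
$A$-module on the $x_i$. Let $\Theta:N\to D_1$ be the right-linear map which is
the identity on $\widetilde A$ and sends $x_i$ to $\theta(x_i)$. It agrees with
$\theta$ on $P=\widetilde C\oplus\FF\{x_i\}$, and $\partial\Theta=\phi$.

The map $\Theta$ is also left-linear. This is clear on $\widetilde A$, and for
$x\in P$ formula \eqref{recover} gives
\[
\Theta(ax)=\sum\theta(a'\cdot x)a''=\sum(a'\cdot\theta x)a''=a\Theta(x).
\]
So $\cmap$ and the composite $B_1\onto N\xrightarrow{\Theta}D_1$ form a map of
crossed algebras. It induces the identity on $\pi_0$ because $\pi\cmap=\pi$, and
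on $\pi_1$ because $\Theta$ fixes $\iota A$.
\end{proof}

\begin{remark}
The proof applies to every crossed algebra with the properties listed in
section \ref{input}. The symmetry operator, which measures the failure of
$\Delta_1$ to be cocommutative, is therefore not needed to determine
$B_\bullet$ as a crossed algebra. Nassau observes at the end of
\cite[\S4]{nassau} that this operator does not descend to $D_\bullet$. That
causes no difficulty here, since we use the diagonal only to find the subspace
$P$.
\end{remark}

\end{document}
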